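\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ZZ}{\mathcal{Z}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Four-cycles of the discrete exponential over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be a prime, let $g\in\F_p^*$, and let $f_g$ send $x\in\{0,\ldots,p-1\}$ to the residue of $g^x$ modulo $p$. We show that
\[
\big|\{x\colon f_g(f_g(f_g(f_g(x))))=x\}\big|=o(p),
\]
uniformly in $g$. This answers a question of Glebsky and Shparlinski, and of Helfgott and Juschenko, who proved the corresponding bound for three iterations and a fixed base. The main step is an estimate for a pair of exponential equations with polynomial exponents, which we prove by comparing the poles of functions on an algebraic curve.
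\end{abstract}

\section{Introduction}
Let $p$ be an odd prime. For $x\in\F_p$, let $\widehat{x}$ be its representative in $\{0,\ldots,p-1\}$. The \emph{discrete exponential} with base $g\in\F_p^*$ is the map
\[
f_g\colon \F_p\to\F_p^*,\qquad f_g(x)=g^{\widehat{x}}.
\]
We denote by $N_g(k)$ the number of fixed points of the $k$-th iterate of $f_g$. Throughout, $[J]=\{1,\ldots,J\}$. The notations $X\ll Y$, $Y\gg X$ and $X=O(Y)$ all mean that $|X|\le CY$, where the constant $C$ may depend on parameters specified in each proof, but never on $p$ or on the bases.

The map $f_g$ is used in pseudorandom number generators, and one expects it to have very few short cycles. For results and conjectures on average over $g$, see Holden and Moree \cite{HM} and Bourgain, Konyagin, and Shparlinski \cite{BKS}. For an individual base, Glebsky and Shparlinski \cite{GS} proved that
\[
N_g(1)\le \sqrt{2p}+\frac12,\qquad N_g(2)\le C(g)\frac{p}{\log p},\qquad N_g(3)\le\frac34p+C(g),
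\]
where $g$ is a fixed integer in the last two bounds. Their method stops at $k=3$, and they singled out the estimation of $N_g(4)$ as an important open question.

Helfgott and Juschenko \cite{HJ} improved the third bound to $N_g(3)=o(p)$ for each fixed integer $g$. They asked whether $N_g(4)=o(p)$, and observed that for a primitive root $g$ it was not even known that $N_g(4)\le (1-c)p$ for some $c>0$. Modulo a high power of a fixed prime, cycles of any given length can be counted by $p$-adic or matrix methods \cite{G1,HR}, but these give nothing for a prime modulus.

There is a structural reason for the difficulty at $k=4$. The identity $f(x+1)=gf(x)$ relates the problem to the groups
\[
\langle a_1,\ldots,a_k\mid a_i^{-1}a_{i+1}a_i=a_{i+1}^{g},\ i\in\mathbb{Z}/k\mathbb{Z}\rangle.
\]
For $g=2$ this group is trivial when $k\le3$, while for $k=4$ it is the infinite group of Higman \cite{Hi}. Moreover, it follows from \cite{HJ} and work of Glebsky \cite{G2} that, for each integer $g>2$, there are permutations $f$ of $\F_p$ whose fourth iterate is the identity and which satisfy $f(x+1)=gf(x)$ for all but $o(p)$ values of $x$. See also Kassabov, Kuperberg, and Riley \cite{KKR}. So this identity alone cannot give any non-trivial density bound for $N_g(4)$.

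Our first theorem answers the question. It is uniform in the base, and it allows the four bases to be different.

\begin{theorem}\label{main}
For every $\delta>0$ there is $p_0(\delta)$ such that, for all primes $p\ge p_0(\delta)$ and all $g_1,g_2,g_3,g_4\in\F_p^*$, the map $f_{g_4}\circ f_{g_3}\circ f_{g_2}\circ f_{g_1}$ has fewer than $\delta p$ fixed points. In particular,
\[
\max_{g\in\F_p^*}N_g(4)=o(p).
\]
\end{theorem}

We deduce Theorem \ref{main} from the following estimate.

\begin{theorem}\label{system}
For every $\delta>0$ and every integer $N\ge2$ there is $p_1(\delta,N)$ such that the following holds for all primes $p\ge p_1(\delta,N)$. Let $g\in\F_p^*$ have order at least $\delta p$. Let $R_1,R_2\in\F_p[Y]$ have degree at most $N$, with $\deg R_1\ge2$, and let $s\in\F_p^*$ and $\sigma\in\F_p$. Then the system
\begin{equation}\label{eq:system}
f_g(y_2)=f_g(y_1)+s,\qquad f_g(R_2(y_2))=f_g(R_1(y_1))+\sigma
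\end{equation}
has fewer than $\delta p$ solutions $(y_1,y_2)\in\F_p^2$.
\end{theorem}

The deduction starts from two ideas of \cite{GS,HJ}. A dense set of cycles contains many pairs that differ by a prescribed translation, and two applications of the exponential turn such a translation into a monomial map. The new ingredient is Theorem \ref{system}. In its proof we use that $f_g(R(y+j))$ is a product of boundedly many quantities, raised to exponents that are polynomials in $j$. This relation involves many points at once, so it goes beyond the identity $f(x+1)=gf(x)$. It turns a dense set of solutions of \eqref{eq:system} into an overdetermined system of unit equations on a curve, which we rule out by an argument in the spirit of Runge's method.

The rate of decay that the proof gives is very slow, and we do not obtain a power saving. The case $k\ge5$ remains open.

Section 2 collects the tools. Theorem \ref{main} is derived from Theorem \ref{system} in Section 3, and Theorem \ref{system} is proved in Section 4.

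\section{Tools}
The map $f_g$ is a homomorphism up to a bounded carry; compare \cite[Lemma 1]{GS}.

\begin{lemma}\label{carry}
If $x=\sum_i c_ix_i$ in $\F_p$ with $c_i\in\mathbb{Z}$, then
\[
f_g(x)=g^{\kappa}\prod_i f_g(x_i)^{c_i}
\]
for an integer $\kappa$ with $|\kappa|\le1+\sum_i|c_i|$. If $g$ has order at least $\delta p$, then $f_g$ takes each value at most $1+1/\delta$ times.
\end{lemma}
\begin{proof}
Write $\widehat{x}=\sum_ic_i\widehat{x}_i+\kappa p$ and use $g^p=g$. For the second claim, the solutions of $g^{\widehat{x}}=z$ lie in one residue class modulo the order of $g$.
\end{proof}

The next lemma contains crude vector-valued forms of the inequalities of Markov and Remez.

\begin{lemma}\label{remez}
Let $N\ge1$, let $D(x)=\sum_{i=0}^ND_ix^i$ have coefficients in a real normed space, and put $M=\max_{0\le x\le J}\|D(x)\|$. The following hold, with implied constants depending only on $N$.
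\begin{enumerate}
\item We have $\|D_i\|\ll M/J^i$ for all $i$, and $\|D(x)-D(x')\|\ll M|x-x'|/J$ for $0\le x,x'\le J$.
\item For $\eta>0$, at most $N+N((N+1)\eta)^{1/N}J$ integers $j\in[J]$ satisfy $\|D(j)\|<\eta M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lagrange interpolation at $0,J/N,\ldots,J$ gives the bound on $D_i$, and the second bound in (1) follows from it.

For (2), let $A$ be the set of these integers. We may assume that $|A|>N$, so that $M>0$. Put $q=\lfloor(|A|-1)/N\rfloor\ge1$. Then $A$ contains $N+1$ points at mutual distance at least $q$. Interpolating at these points gives $M\le(N+1)\eta M(J/q)^N$. The claim follows since $|A|\le N(q+1)$.
\end{proof}

We also need a lemma from linear algebra.

\begin{lemma}\label{weights}
Let $1\le n\le N$ and $\ell\ge1$. Let $H$ be a bipartite graph with left vertex set $U$, right vertex set $V$, and edge set $E$, in which each edge $e$ has an integer label $j_e$. Suppose that each left vertex has at most $\ell$ edges, that these edges have distinct labels, and that
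\begin{equation}\label{eq:dense}
|E|>N|U|+(N+\ell)|V|.
\end{equation}
Then there are integers $\omega_e$, $e\in E$, such that
\begin{equation}\label{eq:moments}
\sum_{e\ni u}\omega_ej_e^i=0\quad(u\in U,\ 0\le i<n),\qquad
\sum_{e\ni v}\omega_ej_e^i=0\quad(v\in V,\ 0\le i\le N),
\end{equation}
and such that the numbers $\mu_u=\sum_{e\ni u}\omega_ej_e^n$, $u\in U$, are not all zero.
\end{lemma}
\begin{proof}
Let $\LL_a\subset\mathbb{Q}^E$ be the space of functions that, on the edges at each left vertex, are given by a polynomial in the label of degree less than $a$. The polynomial may depend on the vertex. Define $\RR_a$ in the same way with right vertices. After clearing denominators, we need a vector orthogonal to $\LL_n+\RR_{N+1}$ but not to $\LL_{n+1}$. If there is none, then the inclusion
\begin{equation}\label{eq:inclusion}
\LL_{n+t}\subset\LL_n+\RR_{N+t}
\end{equation}
holds for $t=1$. Let $j$ denote multiplication by the label. If \eqref{eq:inclusion} holds for some $t\ge1$, then
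\[
\LL_{n+t+1}=\LL_1+j\LL_{n+t}\subset\LL_{n+1}+\RR_{N+t+1}\subset\LL_n+\RR_{N+t+1}.
\]
So it holds for every $t\ge1$. By interpolation, $\LL_{n+\ell}=\mathbb{Q}^E$. Taking $t=\ell$ gives $|E|\le n|U|+(N+\ell)|V|$, contrary to \eqref{eq:dense}.
\end{proof}

Finally, we recall two standard facts. The first follows from B\'ezout's inequality \cite{He}, and the second is in \cite[Section 6]{Mu}.

\begin{lemma}\label{geometry}
The following hold over any algebraically closed field.
\begin{enumerate}
\item The common zero set of polynomials of degree at most $d$ in $m$ variables has a number of irreducible components bounded in terms of $d$ and $m$.
\item Any two distinct points of an irreducible variety lie on an irreducible curve contained in that variety.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{main}}
In this section we assume Theorem \ref{system}. Implied constants depend only on $\delta\in(0,1)$, and $p$ is large in terms of $\delta$.

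\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be the set of fixed points, and suppose that $|X|\ge\delta p$. For $x\in X$, put
\[
w(x)=f_{g_1}(x),\qquad y(x)=f_{g_2}(w(x)),\qquad z(x)=f_{g_3}(y(x)),
\]
so that $x=f_{g_4}(z(x))$. The maps $w,y,z$ are injective on $X$. Hence each $g_i$ has order at least $\delta p$.

By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, there is an integer $K=K(\delta)$ such that every subset of $[K]^2$ of size at least $\delta K^2/2$ contains a set $\{m_1,m_2\}\times\{d_1,d_2\}$ with $m_1\ne m_2$ and $d_1<d_2$. Put $\epsilon=\delta/(8K^6)$.

We first find a short translation that $f_{g_1}$ turns into multiplication by a bounded integer. The index $I$ of $\langle g_1\rangle$ in $\F_p^*$ is at most $1/\delta$, and $2^I=g_1^{b_0}$ for some integer $b_0$. By Dirichlet's approximation theorem, there are integers $1\le q\le\lceil1/\epsilon\rceil$ and $b$ with $b\equiv qb_0\pmod{p-1}$ and $|b|\le\epsilon p$. Thus
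\[
g_1^b=\rho\quad\text{in }\F_p,\qquad\text{where }\rho=2^{Iq}.
\]
The integer $\rho$ satisfies $2\le\rho\ll1$. As $p$ is large, $\rho\ne1$ in $\F_p$, and so $0<|b|<p$.

For $u\in\F_p$, consider the set of pairs $(m,d)\in[K]^2$ with $mb(u+d)\in X$. Its average size is at least $\delta K^2$, so it has size at least $\delta K^2/2$ for at least $\delta p/2$ values of $u$. We apply the definition of $K$, use the pigeonhole principle, and translate $u$. This gives $m_1\ne m_2$ and $d$ in $[K]$ such that the four elements
\[
x_i=m_ibu,\qquad x_i^+=m_ib(u+d)\qquad(i=1,2)
\]
lie in $X$ for at least $\delta p/(2K^4)$ values of $u$.

For each $i$, the integer $\widehat{x}_i+m_idb$ falls outside $\{0,\ldots,p-1\}$ for at most $K^2\epsilon p$ values of $u$. After discarding these, at least $\delta p/(4K^4)$ values remain. For each of them,
\[
w(x_i^+)=r_i\,w(x_i),\qquad\text{where } r_i=\rho^{m_id}.
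\]
The integers $r_i$ satisfy $2\le r_i\ll1$. By Lemma \ref{carry},
\begin{equation}\label{eq:forward}
y(x_i^+)=g_2^{\kappa_i}\,y(x_i)^{r_i},\qquad\kappa_i=O(1).
\end{equation}

We now go around the cycle in the other direction. Put
\begin{equation}\label{eq:backward}
s=z(x_2)-z(x_1),\qquad\sigma=z(x_2^+)-z(x_1^+).
\end{equation}
Since $x_2/x_1=m_2/m_1$, the integer $\widehat{z(x_2)}-\widehat{z(x_1)}$ lies in a fixed residue class modulo the order of $g_4$. It also lies between $-p$ and $p$. Hence $s$ takes $O(1)$ values as $u$ varies, and the same is true of $\sigma$. Also $s\ne0$, because $x_1\ne x_2$.

By the pigeonhole principle, $\kappa_1,\kappa_2,s,\sigma$ are the same for $\gg p$ values of $u$. For these values, \eqref{eq:forward} and \eqref{eq:backward} say that $(y(x_1),y(x_2))$ is a solution of \eqref{eq:system} with
\[
g=g_3,\qquad R_i(Y)=g_2^{\kappa_i}Y^{r_i}.
\]
Distinct values of $u$ give distinct solutions. This contradicts Theorem \ref{system}.
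\end{proof}

\section{Proof of Theorem \ref{system}}
For a finite set $W$ of integers, let $Q(W)$ be the following labelled bipartite graph. Its left vertices and its right vertices are two copies of the family of subsets of $W$. For each $S\subset W$ and $j\in W\setminus S$, an edge $(S,j)$ with label $j$ joins the left vertex $S$ to the right vertex $S\cup\{j\}$. The graph has $|W|2^{|W|-1}$ edges, and the edges at each vertex have distinct labels.

The following lemma is the heart of the proof.

\begin{lemma}\label{key}
For every $\beta>0$ and $N\ge1$ there are integers $J$ and $B$ with the following property. Let $1\le n\le N$, and let $\G$ be a subgraph of $Q([J])$ with at least $\beta J2^J$ edges. Let $C$ be a smooth irreducible projective curve over an algebraically closed field $\Omega$, and let $\sigma\in\Omega$. Suppose we are given functions $t_{u,0},\ldots,t_{u,n}\in\Omega(C)^*$ for each left vertex $u$ of $\G$, and $t_{v,0},\ldots,t_{v,N}\in\Omega(C)^*$ for each right vertex $v$ of $\G$. Suppose that for each edge $e=uv$ of $\G$, with label $j$, there are $c_e,c_e'\in\Omega^*$ such that
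\begin{equation}\label{eq:edge}
c_e'\prod_{i=0}^Nt_{v,i}^{\,j^i}=c_e\prod_{i=0}^nt_{u,i}^{\,j^i}+\sigma.
\end{equation}
Then there are integers $\mu_u$, not all zero and with $|\mu_u|\le B$, such that the product $\prod_ut_{u,n}^{\mu_u}$ over the left vertices of $\G$ is constant.
\end{lemma}

\begin{proof}
Fix an integer $\ell>6N/\beta$ and put $\Delta=\ell^2$. Fix $\eta>0$ with $N((N+1)\eta)^{1/N}\le\beta/8$. We will take $J$ to be a large multiple of $\Delta$. Implied constants depend only on $\beta$ and $N$; in particular they do not depend on $J$ or $C$.

For a divisor on $C$ with real coefficients, let $\|\cdot\|$ be the sum of the absolute values of the coefficients. Then $\|\dv\phi\|=2\deg\phi$ for $\phi\in\Omega(C)^*$, where $\deg\phi$ is the degree of the divisor of poles. For each vertex $\nu$ of $\G$, put
\[
D_\nu(x)=\sum_ix^i\dv t_{\nu,i},\qquad M_\nu=\max_{0\le x\le J}\|D_\nu(x)\|.
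\]
Write \eqref{eq:edge} as $\phi_e'=\phi_e+\sigma$. The functions $\phi_e$ and $\phi_e'$ have the same divisor of poles $P_e$; let $h_e$ be its degree. For an edge $e=uv$ with label $j$, we have $\dv\phi_e=D_u(j)$ and $\dv\phi_e'=D_v(j)$. Hence
\begin{equation}\label{eq:height}
\|D_u(j)\|=\|D_v(j)\|=2h_e.
\end{equation}

\emph{Step 1: removing edges of small degree.}
Call an edge $e=uv$ \emph{strong} if $2h_e\ge\eta\max\{M_u,M_v\}$. By \eqref{eq:height} and Lemma \ref{remez}(2), each vertex $\nu$ has at most $N+\beta J/8\le\beta J/4$ edges with $2h_e<\eta M_\nu$, once $J$ is large. There are at most $2^{J+1}$ vertices. So at least $\frac{\beta}{2}J2^J$ edges of $\G$ are strong.

\emph{Step 2: a connected subgraph of bounded size.}
Split $[J]$ into $J/\Delta$ intervals $W$ of length $\Delta$. The edges $(S,j)$ of $Q([J])$ with $j\in W$ form $2^{J-\Delta}$ copies of $Q(W)$, one for each value of $S\setminus W$. By averaging, one copy for one interval contains at least $\frac{\beta}{2}\Delta2^\Delta$ strong edges.

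Divide these strong edges into $\ell$ graphs, according to the residue modulo $\ell$ of the sum of the elements of the right endpoint. In each of these graphs, the labels at a left vertex lie in one residue class modulo $\ell$. So every left vertex has degree at most $\ell$.

Consider the connected components of the $\ell$ graphs, ignoring isolated vertices. Each left vertex lies in at most $\ell$ components, and each right vertex in at most one. If \eqref{eq:dense} failed for every component, the total number of edges would be at most
\[
(N\ell+N+\ell)2^\Delta\le3N\ell\,2^\Delta<\frac{\beta}{2}\Delta2^\Delta,
\]
which is false. So some component $H$ satisfies the hypotheses of Lemma \ref{weights}.

Let $\omega_e$ and $\mu_u$ be given by that lemma, and put $\mu_u=0$ for left vertices outside $H$. Adding a constant to all labels preserves \eqref{eq:moments} and leaves the numbers $\mu_u$ unchanged. After such a shift, $H$ is one of the finitely many subgraphs of $Q([\Delta])$. We may therefore choose the weights so that $|\mu_u|\le B$, where $B$ depends only on $\Delta$ and $N$. By \eqref{eq:moments},
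\begin{equation}\label{eq:psi}
\Psi:=\prod_{e\in H}\Big(1+\frac{\sigma}{\phi_e}\Big)^{\omega_e}
=\prod_{e\in H}\Big(\frac{\phi_e'}{\phi_e}\Big)^{\omega_e}
=c\prod_ut_{u,n}^{-\mu_u}
\end{equation}
for some $c\in\Omega^*$. It remains to show that $\Psi$ is constant.

\emph{Step 3: common poles.}
Let $h$ be the maximum of $h_e$ over the edges of $H$, attained at $e_0$. All edges of $H$ are strong, so $M_\nu\ll h$ for every vertex $\nu$ of $H$.

Let $e,e'$ be edges of $H$ with a common vertex $\nu$. Their labels differ by at most $\Delta$. The divisors $P_e$ and $P_{e'}$ are the negative parts of $D_\nu(j_e)$ and $D_\nu(j_{e'})$, so Lemma \ref{remez}(1) gives
\[
\|P_e-P_{e'}\|\le\|D_\nu(j_e)-D_\nu(j_{e'})\|\ll h/J.
\]
Since $H$ is connected and has $O(1)$ edges, $\|P_e-P_{e_0}\|\ll h/J$ for all $e\in H$. Let $P$ be the coefficientwise minimum of the divisors $P_e$, $e\in H$. For large $J$,
\[
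\deg P\ge h-\sum_{e\in H}\|P_e-P_{e_0}\|\ge h/2.
\]

Suppose that $\Psi$ is not constant. Let $\xi\in C$ have coefficient $a>0$ in $P$, and let $\mathfrak{m}$ be the maximal ideal of the local ring at $\xi$. Each function $1+\sigma/\phi_e$ with $e\in H$ lies in the group $1+\mathfrak{m}^a$, and hence so does $\Psi$. Thus the divisor of zeros of $\Psi-1$ is at least $P$, and
\[
\deg\Psi\ge h/2.
\]
On the other hand, the last expression in \eqref{eq:psi} and Lemma \ref{remez}(1) give
\[
\deg\Psi\le\sum_u|\mu_u|\deg t_{u,n}\ll h/J^n\le h/J.
\]
For large $J$ these two bounds force $h=0$, and then $\deg\Psi=0$. This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{system}]
Implied constants now depend on $\delta\in(0,1)$ and $N$, and $p$ is large in terms of both. Write $f=f_g$ and $G=\langle g\rangle$. Suppose that \eqref{eq:system} has at least $\delta p$ solutions.

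\emph{Step 1: passing to logarithms.}
Cover $\{0,\ldots,p-1\}$ by at most $2/\delta$ intervals, each consisting of $|G|$ consecutive integers. Put $\delta_1=\delta^3/4$. There are intervals $I_1,I_2$ in this cover such that at least $\delta_1p$ solutions have $\widehat{y}_1\in I_1$ and $\widehat{y}_2\in I_2$. For $z\in G$ and $k=1,2$, let $L_k(z)$ be the unique integer in $I_k$ with $g^{L_k(z)}=z$, and put $F_k(z)=f(R_k(L_k(z)))$. Each of these solutions gives a different element $f(y_1)$ of the set
\[
Z=\{z\in G\colon z+s\in G,\ F_2(z+s)=F_1(z)+\sigma\}.
\]
Hence $|Z|\ge\delta_1p$.

\emph{Step 2: a dense subgraph for many base points.}
Let $J$ and $B$ be given by Lemma \ref{key} for $\beta=\delta_1/4$ and $N$, and put $n=\deg R_1-1$. At most $J3^J$ elements of $\F_p$ are roots of a non-zero polynomial of degree less than $J$ with coefficients in $\{0,\pm1\}$. As $g$ has large order, there is an integer $1\le a\le J3^J+1$ such that $\alpha=g^a$ is not such a root. Since $s\ne0$, the elements
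\[
b_S=s\sum_{i\in S}\alpha^{-i}\qquad(S\subset[J])
\]
are distinct.

For $\zeta\in\F_p$, write $z_S=\zeta+b_S$. For $j\notin S$ we have
\[
\alpha^jz_{S\cup\{j\}}=\alpha^jz_S+s.
\]
Let $\G_\zeta$ be the subgraph of $Q([J])$ formed by the edges $(S,j)$ with $\alpha^jz_S\in Z$, together with their endpoints. Then $z_S\in G$ for every vertex $S$ of $\G_\zeta$, and every edge $(S,j)$ of $\G_\zeta$ satisfies
\begin{equation}\label{eq:F}
F_2(\alpha^jz_{S\cup\{j\}})=F_1(\alpha^jz_S)+\sigma.
\end{equation}
Each edge belongs to $\G_\zeta$ for exactly $|Z|$ values of $\zeta$. Therefore, for at least $\delta_1p/2$ values of $\zeta$, the graph $\G_\zeta$ has at least $\delta_1J2^{J-2}=\beta J2^J$ edges.

Discard the $O(1)$ values of $\zeta$ for which some $z_S\in G$ has $L_k(z_S)$ among the last $aJ$ integers of $I_k$, for $k=1$ or $2$. For the remaining values and every vertex $S$ of $\G_\zeta$,
\begin{equation}\label{eq:shift}
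L_k(\alpha^jz_S)=L_k(z_S)+aj\qquad(j\in[J],\ k=1,2).
\end{equation}

\emph{Step 3: points on a variety.}
Expand in powers of $j$:
\[
R_1(Y+aj)=\sum_{i=0}^{n+1}R_{1,i}(Y)j^i,\qquad R_2(Y+aj)=\sum_{i=0}^NR_{2,i}(Y)j^i.
\]
Here $R_{1,n+1}$ is constant, and $R_{1,n}(Y)=\gamma Y+\gamma_0$. The coefficient $\gamma$ is $(n+1)a^n$ times the leading coefficient of $R_1$, so it is non-zero. For a left vertex $u=S$ and a right vertex $v=S'$ of $\G_\zeta$, define elements of $\F_p^*$ by
\[
t_{u,i}=f\big(R_{1,i}(L_1(z_S))\big)\quad(0\le i\le n),\qquad
t_{v,i}=f\big(R_{2,i}(L_2(z_{S'}))\big)\quad(0\le i\le N).
\]
By \eqref{eq:shift} and Lemma \ref{carry}, equation \eqref{eq:F} takes the form \eqref{eq:edge}, with
\[
c_e=g^{\kappa_e}f(R_{1,n+1})^{j^{n+1}},\qquad c_e'=g^{\kappa_e'},\qquad\kappa_e,\kappa_e'=O(1).
\]

By the pigeonhole principle, there is a set $\ZZ$ of $\gg p$ values of $\zeta$ with the same graph $\G$ and the same constants $c_e,c_e'$. For $\zeta\in\ZZ$, let $\mathbf{t}(\zeta)$ be the vector of all the elements $t_{u,i}$ and $t_{v,i}$. It lies on the variety over $\overline{\F}_p$ defined by the equations \eqref{eq:edge} and the condition that all coordinates are non-zero. The number of variables and the degrees of the equations are $O(1)$. By Lemma \ref{geometry}(1), we may shrink $\ZZ$ by a constant factor so that all the points $\mathbf{t}(\zeta)$ lie on one irreducible component $V_0$.

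\emph{Step 4: no monomial is constant.}
Let $\mu=(\mu_u)$ be a non-zero integer vector, indexed by the left vertices of $\G$, with $|\mu_u|\le B$. Put $\Theta_\mu=\prod_ut_{u,n}^{\mu_u}$. We claim that $\Theta_\mu(\mathbf{t}(\zeta))$ takes each value for only $O(1)$ elements $\zeta\in\ZZ$.

Identify the left vertices with sets $S$, and consider the integer $\Lambda=\sum_S\mu_SL_1(z_S)$, which is $O(p)$. By Lemma \ref{carry},
\[
f\Big(\gamma\Lambda+\gamma_0\sum_S\mu_S\Big)=g^\kappa\,\Theta_\mu(\mathbf{t}(\zeta)),\qquad\kappa=O(1).
\]
The map $f$ takes each value $O(1)$ times, and $\gamma\ne0$. So the value of $\Theta_\mu$ determines $\Lambda$ modulo $p$, and hence the integer $\Lambda$, up to $O(1)$ choices. It thus determines
\[
g^\Lambda=\prod_S(\zeta+b_S)^{\mu_S}
\]
up to $O(1)$ choices. Since the $b_S$ are distinct and $\mu\ne0$, the right side is a non-constant rational function of $\zeta$ of degree $O(1)$. This proves the claim.

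There are $O(1)$ vectors $\mu$, and $|\ZZ|\gg p$. Hence there are $\zeta_1,\zeta_2\in\ZZ$ such that $\Theta_\mu(\mathbf{t}(\zeta_1))\ne\Theta_\mu(\mathbf{t}(\zeta_2))$ for all $\mu$ simultaneously. By Lemma \ref{geometry}(2), some irreducible curve in $V_0$ passes through $\mathbf{t}(\zeta_1)$ and $\mathbf{t}(\zeta_2)$. Let $C$ be its smooth projective model. The coordinates are non-zero rational functions on $C$ that satisfy \eqref{eq:edge} for every edge of $\G$, and no $\Theta_\mu$ is constant on $C$. This contradicts Lemma \ref{key}, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS}
J. Bourgain, S. V. Konyagin, I. E. Shparlinski, \emph{Product sets of rationals, multiplicative translates of subgroups in residue rings, and fixed points of the discrete logarithm}, Int. Math. Res. Not. (2008), Art. ID rnn090; corrigenda (2009), 3146--3147.

\bibitem{G1}
L. Glebsky, \emph{Cycles in repeated exponentiation modulo $p^n$}, Integers \textbf{13} (2013), Paper A66.

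\bibitem{G2}
L. Glebsky, \emph{$p$-quotients of the G. Higman group}, arXiv:1604.06359, 2016.

\bibitem{GS}
L. Glebsky, I. E. Shparlinski, \emph{Short cycles in repeated exponentiation modulo a prime}, Des. Codes Cryptogr. \textbf{56} (2010), 35--42.

\bibitem{He}
J. Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. \textbf{24} (1983), 239--277.

\bibitem{HJ}
H. A. Helfgott, K. Juschenko, \emph{Soficity, short cycles, and the Higman group}, Trans. Amer. Math. Soc. \textbf{371} (2019), 2771--2795.

\bibitem{Hi}
G. Higman, \emph{A finitely generated infinite simple group}, J. London Math. Soc. \textbf{26} (1951), 61--64.

\bibitem{HM}
J. Holden, P. Moree, \emph{Some heuristics and results for small cycles of the discrete logarithm}, Math. Comp. \textbf{75} (2006), 419--449.

\bibitem{HR}
J. Holden, M. M. Robinson, \emph{Counting fixed points, two-cycles, and collisions of the discrete exponential function using $p$-adic methods}, J. Aust. Math. Soc. \textbf{92} (2012), 163--178.

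\bibitem{KKR}
M. Kassabov, V. Kuperberg, T. Riley, \emph{Soficity and variations on Higman's group}, J. Comb. Algebra \textbf{3} (2019), 41--70.

\bibitem{KST}
T. K\H{o}v\'ari, V. T. S\'os, P. Tur\'an, \emph{On a problem of K. Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem{Mu}
D. Mumford, \emph{Abelian Varieties}, Oxford University Press, 1970.

\end{thebibliography}
\end{document}
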